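\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\Hh}{\mathcal{H}^1}
\newcommand{\W}{\mathbb{W}}
\newcommand{\p}{\mathrm{p}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eh}{{\eps_h}}
\newcommand{\vhi}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\bgamma}{\boldsymbol{\gamma}}
\newcommand{\hJ}{\widehat J}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Fractional vortices and free discontinuities]{A short proof of
$\Gamma$-convergence for a Ginzburg-Landau model with topologically induced
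free discontinuities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldman, Merlet and Millot computed the $\Gamma$-limit of a planar energy in
which vortices of degree $1/m$ are tied together by jump lines, and of its
phase field version. We give a short, self-contained proof of their theorem,
including its compactness and strong convergence statements. The vortices are
found by averaging the squared degree over all circles and applying
Plancherel's identity. This replaces the ball construction and the Jacobian
estimates. The recovery phase field is obtained from a majority rule, which
replaces the regularization of the jump set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article gives a new proof of the $\Gamma$-convergence theorem of Goldman,
Merlet and Millot \cite{GMM}. We begin with their model.

Let $\Om\subset\R^2\simeq\C$ be smooth, bounded and simply connected. Fix an
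integer $m\geq2$ and a map $g\in C^\infty(\partial\Om;\Ss^1)$ of degree
$d\geq1$, and put $n:=md$. The maps
\[
\p(z):=\frac{z^m}{|z|^{m-1}}\,,\qquad
\P(z):=\frac1m\Big(\p(z),|z|\sqrt{m^2-1}\Big)\in\R^3
\]
identify complex numbers that differ by an $m$-th root of unity. The
Ginzburg-Landau energy and the Ambrosio-Tortorelli surface energy are
\[
E_\eps(w):=\int_\Om\frac{|\nabla w|^2}2+\frac{(1-|w|^2)^2}{4\eps^2}\,dx\,,\qquad
I_\eta(\psi):=\int_\Om\frac\eta2|\nabla\psi|^2+\frac{(1-\psi)^2}{2\eta}\,dx\,.
\]
For $u\in BV(\Om;\C)$ with jump set $J_u$, let
$\hJ_u:=J_u\cup(\{u\neq g\}\cap\partial\Om)$. The \emph{sharp} and
\emph{diffuse} functionals are
\[
F^0_{\eps,g}(u):=E_\eps(\P(u))+\Hh(\hJ_u)\,,\qquad
F^\eta_\eps(u,\psi):=E_\eps(\P(u))+I_\eta(\psi)\,.
\]
They are set to $+\infty$ outside the respective classes
\begin{align*}
\mathcal G_g&:=\big\{u\in SBV^2(\Om):\P(u)\in W^{1,2}(\Om),\
 \P(u)=\P(g)\text{ on }\partial\Om\big\}\,,\\
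\mathcal H_g&:=\big\{(u,\psi)\in L^2(\Om)\times W^{1,2}(\Om;[0,1]):
 \P(u),\,\psi u\in W^{1,2}(\Om),\\
&\hspace{6cm}\psi=1\text{ and }\psi u=g\text{ on }\partial\Om\big\}\,.
\end{align*}

\subsection{Heuristics}
Write $j(v):=v\wedge\nabla v$, so that $j(\rho e^{i\theta})=\rho^2\nabla\theta$.
The bulk energy depends only on $v=\p(u)$, whose boundary degree is $n$:
\begin{equation}\label{G}
E_\eps(\P(u))=G_\eps(v):=E_\eps(|v|)
+\frac1{2m^2}\int_{\{v\neq0\}}\frac{|j(v)|^2}{|v|^2}\,dx\,.
\end{equation}
Pretend that $|v|=1$ outside cores of size $\eps$, and let $D(x,r)$ be the
degree of $v$ on the circle $\partial B_r(x)$. A given vortex is enclosed for a
set of centers of area $\pi r^2$, so $\int D(x,r)\,dx=\pi nr^2$. Plancherel's
identity and the inequality $D^2\geq D$, valid for integers, give
\[
\frac12\int|\nabla v|^2\geq\int_\eps^1\!\!\int D^2\,dx\,\frac{dr}{r^3}
\geq\int_\eps^1\!\!\int D\,dx\,\frac{dr}{r^3}=\pi n|\log\eps|\,.
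\]
The constant is sharp. Near equality forces $D\in\{0,1\}$ on most small
circles, which means $n$ distinct vortices of degree one. It also bounds $v$ in
$W^{1,p}$ for $p<2$. That bound is enough to compare each core directly with
the optimal profile.

For the upper bound, the obstacle is that $J_u$ may be dense, while $\psi$ has
to vanish wherever $u$ jumps. Away from the vortices, $u$ is a choice among $m$
continuous branches. We replace $u(x)$ by the branch that $u$ takes on more
than half of $B_s(x)$, with $s$ a small multiple of $\eta$. The new map is
continuous wherever such a branch exists, and $\psi$ only has to vanish on the
remaining set.

\subsection{Motivation and earlier work}
The model was introduced in \cite{GMM} to describe defects in the ripple phase
of lipid bilayers. A lattice analogue is treated in \cite{BCDP}, the sharp
functional on closed surfaces in \cite{BC}, and related phase field energies
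for $\Ss^1$-valued maps in \cite{BMS}.

The proof in \cite{GMM} starts from the compactness theorem and local lower
bounds of Alicandro and Ponsiglione \cite{AP}. It derives the $W^{1,p}$ bound
from the ball construction of Jerrard and Sandier \cite{Jer,San}; see
\cite{CJ,LX,ST} for bounds of this kind. It finds the core energy through a
dichotomy on dyadic annuli, following \cite{AP,CJ}. The surface term is handled
with $SBV$ compactness and the relaxation theorem of \cite{BCS}. The recovery
sequence requires an auxiliary minimization problem, whose solutions are shown
to have Ahlfors regular jump sets.

None of these results is used below. We need only textbook facts: Plancherel's
identity, Sobolev and trace embeddings, Weyl's lemma, Sard's theorem, the area
and coarea formulas, and the basic theory of $BV$ functions.

Several ideas are borrowed. Writing a Coulomb energy as an average over balls
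of the squared enclosed charge goes back to Fefferman and de la Llave
\cite{FL}; we do not know of an earlier use of it for Ginzburg-Landau
compactness. Integration over the levels of $|v|$ is Sandier's device
\cite{San}. The interpolation in a thin layer is in the manner of Luckhaus
\cite{Luc}. The surface lower bound combines the Modica-Mortola inequality with
testing by scalar functions, as in \cite{Amb}. Splitting a jump set into
finitely many arcs and a small remainder is standard, see \cite{Cha}, and the
profile of $\psi$ is that of \cite{AT}. From \cite{GMM} we keep \eqref{G}, the
elementary computations of Section~\ref{sec:ren}, the two preliminary
reductions in Section~\ref{sec:sup}, and the insertion of rescaled cores.

\subsection{Main result}
Let $\mathcal A_d$ be the set of measures $\mu=2\pi\sum_{k=1}^n\delta_{x_k}$
with distinct points $x_k\in\Om$. The canonical harmonic map and the
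renormalized energy of \cite{BBH} are
\begin{gather*}
v_\mu:=e^{i\vhi_\mu}\prod_{k=1}^n\frac{x-x_k}{|x-x_k|}\,,\qquad
\Delta\vhi_\mu=0\text{ in }\Om\,,\quad v_\mu=g^m\text{ on }\partial\Om\,,\\
\W(\mu):=\lim_{r\downarrow0}\Big\{\frac12\int_{\Om\setminus B_r(\mu)}
|\nabla v_\mu|^2\,dx-\pi n|\log r|\Big\}\,,
\end{gather*}
where $B_r(\mu):=\bigcup_kB_r(x_k)$. The core energy is
$\bgamma_m:=\lim_{R\to\infty}\gamma_m(R)$, with
\[
\gamma_m(R):=\inf\Big\{G_1(w,B_R):w\in W^{1,2}(B_R;\C),\
w=\frac x{|x|}\text{ on }\partial B_R\Big\}-\frac\pi{m^2}\log R\,.
\]
Let $\mathcal L_g$ consist of the maps $u\in SBV(\Om;\Ss^1)$ such that
$u^m=e^{i\vhi}v_\mu$, where $\mu\in\mathcal A_d$, $\vhi\in W^{1,2}(\Om)$ and
$e^{i\vhi}=1$ on $\partial\Om$. For such maps put
\begin{gather*}
E_0(e^{i\vhi}v_\mu):=\frac1{2m^2}\int_\Om|\nabla\vhi|^2\,dx
+\frac{\W(\mu)}{m^2}+n\bgamma_m\,,\\
F_{0,g}(u):=E_0(u^m)+\Hh(\hJ_u)\,.
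\end{gather*}

\begin{theorem}[{\cite[Theorem 1.1]{GMM}}]\label{main}
As $\eps\to0$ and $\eta\to0$, at arbitrary rates, both
$F^0_{\eps,g}-\frac{\pi d}m|\log\eps|$ and
$F^\eta_\eps-\frac{\pi d}m|\log\eps|$ $\Gamma$-converge in the strong $L^1$
topology to $F_{0,g}$. The limit is $+\infty$ unless $u\in\mathcal L_g$ and, in
the diffuse case, $\psi\equiv1$.
\end{theorem}

We prove the complete form of this result, \cite[Theorems 3.1 and 3.2]{GMM},
stated below as Theorem~\ref{full}. The $L^\infty$ bound assumed there for
compactness turns out to be unnecessary. The two further theorems of
\cite{GMM}, on the structure of minimizers, are separate results and are not
reproved here.

Section~\ref{S2} contains the Ginzburg-Landau analysis. Section~\ref{S3} adds
the surface energy and constructs the recovery sequences.

\section{Preliminaries}\label{S2}

\subsection{Conventions and notation}
We write $B_r(A)$ for the open $r$-neighborhood of a set $A$, and
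$G_\eps(v,A)$, $E_\eps(w,A)$ for energies integrated over $A$. We set
$\nabla^\perp:=(-\partial_2,\partial_1)$, and $\tau$ is the counterclockwise
unit tangent to a circle. Subsequences are not relabeled. For $BV$ functions we
follow \cite{AFP}, and jump sets are understood up to $\Hh$-null sets.

Fix $x_0\in\Om$. On $\partial\Om$ we have
$g=e^{if}\big(\frac{x-x_0}{|x-x_0|}\big)^d$ with $f$ smooth. Extending $f$, we
regard $g$ as a smooth $\Ss^1$-valued map on $\R^2\setminus\{x_0\}$. Outside
$\Om$, the maps called $u$, $v$ and $\psi$ are always extended by $g$, $g^m$
and $1$. The jump set of the extension of $u$ is then $\hJ_u$. We fix $L$ with
$\overline\Om\subset B_L$, and put $U:=B_{L+1}$ and $U':=B_{L+2}$.

A \emph{root} of $v$ is a map $u$ with $\p(u)=v$. The map $\p$ is Lipschitz,
and its differential has singular values $1$ and $m$ away from $0$. Since also
$\nabla u=0$ a.e.\ on $\{u=0\}$, we have
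\begin{equation}\label{grad}
|\nabla u|\leq|\nabla\p(u)|\quad\text{a.e., for }u\in BV\,.
\end{equation}
In both classes $\mathcal G_g$ and $\mathcal H_g$, the map $\p(u)$ belongs to
the space $W^{1,2}_{g^m}(\Om)$ of Sobolev maps with trace $g^m$. For
$\mathcal H_g$ this follows from $\psi\,\p(u)=\p(\psi u)$. By \eqref{G},
$G_\eps(v,A)\geq\frac1{2m^2}\int_A|\nabla v|^2$.

An integer valued $H^{1/2}$ function on the connected curve $\partial\Om$ is
constant, so we may take $\vhi\in W^{1,2}_0(\Om)$ in the definition of
$\mathcal L_g$. Every jump of a map $u\in\mathcal L_g$ has size at least
$|1-e^{2i\pi/m}|$, so $\Hh(\hJ_u)<\infty$.

\subsection{The renormalized energy and the core energy}\label{sec:ren}
If $v=e^{i\vhi}v_\mu$ with $\vhi\in W^{1,2}_0(\Om)$, then
\begin{equation}\label{ren}
\lim_{r\downarrow0}\Big\{\frac12\int_{\Om\setminus B_r(\mu)}|\nabla v|^2\,dx
-\pi n|\log r|\Big\}=\frac12\int_\Om|\nabla\vhi|^2\,dx+\W(\mu)\,.
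\end{equation}
Indeed, $|\nabla v|^2=|\nabla\vhi|^2+|\nabla v_\mu|^2+2\nabla\vhi\cdot j(v_\mu)$.
The field $j(v_\mu)$ is divergence free, and its normal component on
$\partial B_r(\mu)$ is bounded independently of $r$. The integral of the cross
term is therefore bounded by
$C\int_{\partial B_r(\mu)}|\vhi|\leq C\|\vhi\|_{W^{1,2}(B_r(\mu))}\to0$.

Extending competitors by $x/|x|$ shows that $\gamma_m(R)$ is nonincreasing.
Hence $\bgamma_m\in[-\infty,\infty)$ exists. By scaling and rotation,
\begin{equation}\label{core}
G_\eps(v,B_s)\geq\frac\pi{m^2}\log\frac s\eps+\bgamma_m
\quad\text{if }v=\xi\frac x{|x|}\text{ on }\partial B_s\text{ for some }\xi\in\Ss^1\,.
\end{equation}

\subsection{Asymptotics for the Ginzburg-Landau functional}

\begin{theorem}\label{GL}
\begin{enumerate}
\item[(a)] There is a constant $C$ such that
$G_\eps(v)\geq\frac{\pi n}{m^2}|\log\eps|-C$ for all $\eps\in(0,1)$ and
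$v\in W^{1,2}_{g^m}(\Om)$. Moreover, $\bgamma_m$ is finite.
\item[(b)] Let $\eh\to0$, and let $v_h\in W^{1,2}_{g^m}(\Om)$ satisfy
$G_\eh(v_h)\leq\frac{\pi n}{m^2}|\log\eh|+O(1)$. Then $E_\eh(|v_h|)$ is
bounded. A subsequence converges weakly in $W^{1,p}(\Om)$, for all $p<2$, to a
map $v=e^{i\vhi}v_\mu$ with $\mu\in\mathcal A_d$ and $\vhi\in W^{1,2}_0(\Om)$.
\item[(c)] Along any such subsequence, and for every $r>0$,
\begin{multline*}
\liminf_{h\to\infty}\Big\{G_\eh\big(v_h,\Om\cap B_r(\mu)\big)
-\frac{\pi n}{m^2}|\log\eh|\Big\}\\
\geq E_0(v)-\frac1{2m^2}\int_{\Om\setminus B_r(\mu)}|\nabla v|^2\,dx\,.
\end{multline*}
\end{enumerate}
\end{theorem}

The proof rests on one lemma about circulations. For a vector field $X$ on
$\R^2$ and $r>0$, set
\[
T_rX(x):=\frac1{2\pi}\int_{\partial B_r(x)}X\cdot\tau\,d\Hh
=\frac1{2\pi}(\chi_{B_r}*\curl X)(x)\,.
\]
This is convolution with a vector measure of mass $r$, so $T_r$ and its adjoint
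$T_r^*$ have norm at most $r$ on every $L^p$. Since $T_r$ annihilates
gradients, $T_r^*$ takes values in divergence free fields.

Let $\beta(|\xi|):=\int_{B_1}e^{-ix\cdot\xi}dx$. Plancherel's identity for
$\chi_{B_1}$ gives $\int_0^\infty s\beta(s)^2ds=2\pi^2$. We also have
$|\widehat{T_rX}(\xi)|\leq\frac{r^2}{2\pi}|\beta(r|\xi|)|\,|\xi|\,|\widehat X(\xi)|$.
A second use of Plancherel's identity, with $s=r|\xi|$, yields
\begin{equation}\label{planch}
\int_0^\infty\|T_rX\|_{L^2}^2\,\frac{dr}{r^3}\leq\frac12\|X\|_{L^2}^2\,.
\end{equation}
Next, if $X$ is integrable and equals $j(g^m)$ in $U'\setminus\Om$, then
\begin{equation}\label{mean}
\int_UT_rX\,dx=\pi nr^2\qquad\text{for }0<r<1\,.
\end{equation}
Indeed, the integral equals $-\frac1{2\pi}\int X\cdot\nabla^\perp\kappa$ with
$\kappa:=\chi_U*\chi_{B_r}$. This radial function equals $\pi r^2$ in $B_L$ and
vanishes outside $U'$, and $X$ has circulation $2\pi n$ on the concentric
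circles in between.

\begin{lemma}\label{circles}
Let $X\in L^2(\R^2;\R^2)$ equal $j(g^m)$ in $U'\setminus\Om$. Assume that, for
some $\ell\geq0$,
\[
\big|\{x\in U:T_rX(x)\notin\Z\}\big|\leq2\pi r\ell\qquad\text{for }0<r<1\,.
\]
Given $a>0$, set
\[
Q:=\frac12\|X\|_{L^2}^2-\pi n\log\frac1a+\frac{\pi\ell}a\,,\qquad
\omega(r):=\frac1{r^2}\int_U\big|(T_rX)^2-T_rX\big|\,dx\,.
\]
Then $Q\geq0$. If $a<1$, then $\int_a^1\omega(r)\frac{dr}r\leq Q$, and
$X=X'+X''$ with
\[
\|X'\|_{L^2}^2\leq2Q\,,\qquad\dive X''=0\,,\qquad
\|X''\|_{L^p}\leq C_p(1+Q)\quad\text{for }1\leq p<2\,.
\]
\end{lemma}

\begin{proof}
The case $a\geq1$ is trivial, so let $a<1$. By \eqref{planch}, the symmetric
operator
\[
M:=2\int_a^1T_r^*\chi_UT_r\,\frac{dr}{r^3}
\]
satisfies $0\leq M\leq I$ on $L^2$. Hence $(I-M)^2\leq I-M$. Put $X'':=MX$,
which is divergence free, and $X':=X-MX$. With $D:=T_rX$, we get
\[
\frac12\|X'\|_{L^2}^2\leq\frac12\|X\|_{L^2}^2
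-\int_a^1\!\!\int_UD^2\,dx\,\frac{dr}{r^3}\,.
\]
Now $D^2-D$ is nonnegative where $D$ is an integer, and at least $-\frac14$
everywhere. Together with \eqref{mean}, this gives
$\int_UD^2\geq r^2\omega(r)+\pi nr^2-\pi r\ell$. Therefore
\[
\frac12\|X'\|_{L^2}^2+\int_a^1\omega(r)\,\frac{dr}r\leq Q\,.
\]
Finally, $|D|^p\leq|D|+D^2\leq2D+3|D^2-D|$, so
$\|D\|_{L^p(U)}\leq r^{2/p}(2\pi n+3\omega(r))$. Since $2/p-2>-1$,
\[
\|X''\|_{L^p}\leq2\int_a^1r^{2/p-2}\big(2\pi n+3\omega(r)\big)\,dr
\leq C_p+6Q\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{GL}(a) and (b)]
Smooth maps equal to $g^m$ near $\R^2\setminus\Om$ are dense in
$W^{1,2}_{g^m}(\Om)$, and the energies in the statement are continuous on this
space. We may thus assume that $v$ in (a) and $v_h$ in (b) are such maps.

\smallskip
\noindent\emph{Step 1: the lower bound.}
For a.e.\ $t\in(0,1)$, the set $\{|v|=t\}$ is a smooth compact curve, possibly
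empty or disconnected, of length $\ell(t)$. Put
\[
X_t:=\chi_{U'\cap\{|v|>t\}}\,j(v/|v|)\,.
\]
Let $x\in U$ and $r<1$. If $\partial B_r(x)$ misses this curve, then
$T_rX_t(x)$ is either a degree or zero. The other centers lie in the image of
$\{|v|=t\}\times\Ss^1$ under $(y,e)\mapsto y+re$. This map has Jacobian at most
$r$, so the image has area at most $2\pi r\ell(t)$.

Apply Lemma~\ref{circles} to $X_t$ with $\ell=\ell(t)$ and
$a=a(t):=20\eps/(1-t^2)$, and call the resulting quantity $Q(t)\geq0$. We
integrate its three terms against $2t\,dt$:
\begin{align*}
\int_0^1\frac12\|X_t\|_{L^2}^2\,2t\,dt
&\leq\frac12\int_{\Om\cap\{v\neq0\}}\frac{|j(v)|^2}{|v|^2}\,dx+C\,,\\
\int_0^1\log\frac1{a(t)}\,2t\,dt&=|\log\eps|-1-\log20\,,\\
\int_0^1\frac{\pi\ell(t)}{a(t)}\,2t\,dt
&\leq\frac\pi{10\eps}\int_\Om\big|1-|v|^2\big|\,\big|\nabla|v|\big|\,dx
\leq\frac12E_\eps(|v|)\,.
\end{align*}
The last line uses the coarea formula, Young's inequality and $\pi\sqrt2<5$.
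By \eqref{G},
\begin{equation}\label{key}
\int_0^1Q(t)\,2t\,dt+\Big(m^2-\frac12\Big)E_\eps(|v|)
\leq m^2G_\eps(v)-\pi n|\log\eps|+C\,.
\end{equation}
This proves the inequality in (a). The argument only used that $g^m$ is a
smooth $\Ss^1$-valued datum of degree $n\geq1$. Applied to the datum $x$ on
$\partial B_1$, with $\eps=1/R$, it shows that $\bgamma_m>-\infty$.

\smallskip
\noindent\emph{Step 2: the $W^{1,p}$ bound.}
In the setting of (b), \eqref{key} bounds $E_\eh(|v_h|)$. Hence $|v_h|$ is
bounded in $W^{1,2}$ and tends to $1$ in every $L^q$, $q<\infty$. It also
provides levels $t_h\in(\frac14,\frac12)$ for which $Q(t_h)\leq C$. Write
$X_h$, $X_h'$, $\omega_h$ and $a_h$ for the corresponding objects of
Lemma~\ref{circles}. Then $a_h\to0$, and $X_h$, which vanishes outside $U'$, is
bounded in $L^p$ for all $p<2$.

On $\{|v_h|>\frac12\}$ we have
$|\nabla v_h|\leq|\nabla|v_h||+|v_h||X_h|$, which is bounded in $L^p$ for all
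$p<2$. The complementary set has area $O(\eps_h^2)$, while
$\|\nabla v_h\|_{L^2(\Om)}^2=O(|\log\eh|)$. By H\"older's inequality, the $L^p$
norm of $\nabla v_h$ on that set tends to $0$.

A subsequence therefore converges to an $\Ss^1$-valued map $v$, weakly in
$W^{1,p}(U')$ for all $p<2$ and strongly in every $L^q(U')$. In particular
$j(v_h)\rightharpoonup j(v)$ in $L^1(U')$. In $U'$ we have
\[
X_h-j(v_h)=(1-|v_h|^2)X_h-\chi_{\{|v_h|\leq t_h\}}\,j(v_h)\to0
\quad\text{in }L^1\,.
\]
Hence $X_h\rightharpoonup X:=\chi_{U'}j(v)$ in $L^p$.

\smallskip
\noindent\emph{Step 3: the vortices.}
Fix $r<1$ and let $D:=T_rX$. For a.e.\ $x\in U$, the map $v$ restricts to a
$W^{1,1}$ map from $\partial B_r(x)$ to $\Ss^1$, and $D(x)$ is its degree. Thus
$D$ is integer valued in $U$. By convexity,
\[
0\leq\omega(r):=\frac1{r^2}\int_U(D^2-D)\,dx\leq\liminf_{h\to\infty}\omega_h(r)\,.
\]
Fatou's lemma gives $\int_0^1\omega(r)\frac{dr}r<\infty$, so $\omega(r)\to0$
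along a sequence $r\to0$.

Let $\mu:=\curl j(v)$, a distribution supported in $\overline\Om$. In $U$, the
functions $2D/r^2=(\pi r^2)^{-1}\chi_{B_r}*\mu$ converge to $\mu$ as $r\to0$.
By \eqref{mean} they have integral $2\pi n$. Since $|D|\leq D^2$, their $L^1$
norm is at most $2\pi n+2\omega(r)$. It follows that $\mu$ is a nonnegative
measure of mass $2\pi n$.

If $y\in\spt\mu$, then for a.e.\ $x\in B_r(y)$ the number
$\mu(B_r(x))=2\pi D(x)$ is positive, and so at least $2\pi$. Letting $r\to0$
gives $\mu(\{y\})\geq2\pi$. Thus $\mu=2\pi\sum_kd_k\delta_{x_k}$ is a finite
sum over distinct points of $\overline\Om$, with positive integers $d_k$. For
small $r$ we have $\omega(r)=\pi\sum_kd_k(d_k-1)$. Hence every $d_k$ equals
$1$, and there are $n$ points.

\smallskip
\noindent\emph{Step 4: the phase.}
In the disc $U$, the field $j(v)-\sum_k\nabla^\perp\log|x-x_k|$ is curl free,
so it equals $\nabla\Theta$ for some $\Theta\in W^{1,p}(U)$. If $X'$ is a weak
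$L^2$ limit point of $X_h'$, then $\Delta\Theta=\dive X=\dive X'$ in $U$. Thus
$\Theta$ is the sum of a $W^{1,2}_0(U)$ function and a harmonic one, and
$\Theta\in W^{1,2}_{\rm loc}(U)$. An $\Ss^1$-valued Sobolev map $w$ with
$j(w)=0$ is constant. After adding a constant to $\Theta$, we get
\[
v=e^{i\Theta}\prod_{k=1}^n\frac{x-x_k}{|x-x_k|}\,.
\]
No $x_k$ lies on $\partial\Om$. Otherwise, as $v=g^m$ outside $\Om$, the
function $|x-x_k|^{-1}$ would be square integrable on an exterior cone with
vertex $x_k$. So $\mu\in\mathcal A_d$, and we take $\vhi:=\Theta-\vhi_\mu$,
shifted by a multiple of $2\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{GL}(c)]
Pass to a subsequence along which the $\liminf$ is a limit. Near $x_k$, write
$v=e^{i\Theta_k}\frac{x-x_k}{|x-x_k|}$ with $\Theta_k\in W^{1,2}$. We use (b),
Fubini's theorem and Fatou's lemma. For a.e.\ small $s<r$, the traces of
$\Theta_k$ and $v_h$ on $\partial B_s(x_k)$ are in $W^{1,2}$, and along a
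further subsequence depending on $s$,
\begin{equation}\label{good}
\int_{\partial B_s(\mu)}|\nabla v_h|^{3/2}+\big|\nabla|v_h|\big|^2
+\frac{(1-|v_h|^2)^2}{\eps_h^2}\,d\Hh\leq C_s\,.
\end{equation}
In particular $v_h\to v$ uniformly on these circles.

Fix $k$ and take $x_k$ as the origin. For large $h$ we can write
$v_h=\rho_he^{i\theta_h}x/|x|$ on $\partial B_s$, where $\rho_h\to1$ uniformly
and $\theta_h\rightharpoonup\Theta_k$ in $W^{1,3/2}(\partial B_s)$. This space
embeds compactly in $H^{1/2}(\partial B_s)$. By the trace theorem, $\theta_h$
therefore extends to the annulus $A:=B_{2s}\setminus B_s$, with a constant
value on $\partial B_{2s}$ and
\[
\int_A|\nabla\theta_h|^2\,dx\leq C\int_{B_s}|\nabla\Theta_k|^2\,dx+o(1)\,.
\]
By scale invariance, $C$ does not depend on $s$. Extend $\rho_h$ to $A$ by
\[
\rho_h(x):=1+\big(\rho_h(sx/|x|)-1\big)\Big(1-\frac{|x|-s}{\eh}\Big)_+\,.
\]
Then \eqref{good} gives $E_\eh(\rho_h,A)=O(\eh)$. Since
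$\int_A\nabla\theta_h\cdot j(x/|x|)\,dx=0$, formula \eqref{G} gives
\[
G_\eh\Big(\rho_he^{i\theta_h}\frac x{|x|},A\Big)
\leq\frac\pi{m^2}\log2+C\int_{B_s}|\nabla\Theta_k|^2\,dx+o(1)\,.
\]
Glue this map to $v_h|_{B_s}$ and apply \eqref{core} in $B_{2s}$. We obtain
\[
G_\eh\big(v_h,B_s(x_k)\big)\geq\frac\pi{m^2}\log\frac s{\eh}+\bgamma_m
-C\int_{B_s(x_k)}|\nabla\Theta_k|^2\,dx-o(1)\,.
\]
Sum over $k$, and use lower semicontinuity of the Dirichlet integral on
$A_s:=(\Om\cap B_r(\mu))\setminus B_s(\mu)$. The left side in (c) is then at
least
\[
\frac1{2m^2}\int_{A_s}|\nabla v|^2\,dx-\frac{\pi n}{m^2}|\log s|+n\bgamma_m
-C\sum_k\int_{B_s(x_k)}|\nabla\Theta_k|^2\,dx\,.
\]
Let $s\to0$ and use \eqref{ren}.
\end{proof}

\section{The $\Gamma$-convergence results}\label{S3}

Fix arbitrary sequences $\eh\to0$ and $\eta_h\to0$. We treat both functionals
at once. An \emph{admissible sequence} $(u_h,\psi_h)$ and its surface energy
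$S_h$ are given by
\begin{align*}
&u_h\in\mathcal G_g\,,\quad\psi_h:=1\,,&&S_h:=\Hh(\hJ_{u_h})
&&\text{(sharp case)},\\
&(u_h,\psi_h)\in\mathcal H_g\,,&&S_h:=I_{\eta_h}(\psi_h)
&&\text{(diffuse case)}.
\end{align*}
In both cases we put $v_h:=\p(u_h)$ and
$\mathcal E_h:=E_\eh(\P(u_h))-\frac{\pi d}m|\log\eh|$. Note that
$\frac{\pi d}m=\frac{\pi n}{m^2}$. Theorem~\ref{main} is contained in the
following statement.

\begin{theorem}\label{full}
The following holds in both the sharp and the diffuse case.
\begin{enumerate}
\item[(i)] Let $(u_h,\psi_h)$ be admissible, with
$\sup_h(\mathcal E_h+S_h)<\infty$. Along a subsequence,
$(u_h,\psi_h)\to(u,1)$ in $L^1(\Om)$ for some $u\in\mathcal L_g$. With
$\mu:=\curl j(u^m)$, we have $v_h\rightharpoonup u^m$ in $W^{1,p}(\Om)$ for all
$p<2$ and in $W^{1,2}_{\rm loc}(\overline\Om\setminus\spt\mu)$, and
$\curl j(v_h)\to\mu$ weakly* in $(C^{0,1}_0(\Om))^*$.

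\item[(ii)] If, in addition, $u_h\to u$ in $L^1(\Om)$, then
\[
\liminf_{h\to\infty}\mathcal E_h\geq E_0(u^m)\,,\qquad
\liminf_{h\to\infty}S_h\geq\Hh(\hJ_u)\,.
\]
Suppose moreover that $\mathcal E_h+S_h\to F_{0,g}(u)$. Then
$\mathcal E_h\to E_0(u^m)$ and $S_h\to\Hh(\hJ_u)$, the convergences of $v_h$ in
(i) are strong, and
\begin{equation}\label{strong}
E_\eh\big(\P(u_h),\Om\setminus B_r(\mu)\big)\to
\frac1{2m^2}\int_{\Om\setminus B_r(\mu)}|\nabla(u^m)|^2\,dx
\quad\text{for all }r>0\,.
\end{equation}
In the sharp case, also $\Hh(\hJ_{u_h}\cap A)\to\Hh(\hJ_u\cap A)$ for every
open set $A\subset\R^2$ with $\Hh(\hJ_u\cap\partial A)=0$.

\item[(iii)] For every $u\in\mathcal L_g$ there is an admissible sequence with
$u_h=g$ on $\partial\Om$, $(u_h,\psi_h)\to(u,1)$ in $L^1(\Om)$, and
$\mathcal E_h+S_h\to F_{0,g}(u)$. All the conclusions of (ii) apply to it.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{full}(i): Compactness}
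Let $\nu_h:=\Hh\res\hJ_{u_h}$ in the sharp case, and
$\nu_h:=(1-\psi_h)|\nabla\psi_h|\,dx$ in the diffuse case. These measures are
supported in $\overline\Om$ and have mass at most $S_h$. One estimate will give
both the compactness of $u_h$ and the surface lower bound.

\begin{lemma}\label{test}
For $f\in C^1_c(\C;[-1,1])$, the function $z_h:=(\psi_h-\psi_h^2/2)f(u_h)$
belongs to $BV(U)$, and
\[
|Dz_h|\leq\nu_h+\|\nabla f\|_\infty|\nabla v_h|\,dx\,.
\]
\end{lemma}

\begin{proof}
In the sharp case $z_h=f(u_h)/2$ has jumps of size at most $1$, and the claim
follows from the chain rule and \eqref{grad}.

In the diffuse case, fix $\kappa>0$. The map $w:=\psi_hu_h/\max(\psi_h,\kappa)$
belongs to $W^{1,1}(U)$ and equals $u_h$ on $\{\psi_h\geq\kappa\}$. On this
set, $|\nabla w|\leq|\nabla v_h|$ a.e.\ by \eqref{grad}. Hence
\[
(\psi_h-\psi_h^2/2-\kappa)_+f(u_h)=(\psi_h-\psi_h^2/2-\kappa)_+f(w)
\]
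belongs to $W^{1,1}(U)$ and satisfies the stated bound. Let $\kappa\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{full}(i)]
By Theorem~\ref{GL}(a), $\mathcal E_h$ and $S_h$ are both bounded. In
particular $\psi_h\to1$ and $|u_h|\to1$ in $L^2$. By Theorem~\ref{GL}(b), a
subsequence of $v_h$ converges weakly in every $W^{1,p}$, $p<2$, to some
$v=e^{i\vhi}v_\mu$. As in Step~2 of that proof, $j(v_h)\rightharpoonup j(v)$ in
$L^1$, which gives the convergence of $\curl j(v_h)$ to $\mu$. Subtracting the
inequality of Theorem~\ref{GL}(c) from the total bulk energy, we find
\begin{multline}\label{outer}
\limsup_{h\to\infty}G_\eh\big(v_h,\Om\setminus B_r(\mu)\big)\\
\leq\frac1{2m^2}\int_{\Om\setminus B_r(\mu)}|\nabla v|^2\,dx
+\limsup_{h\to\infty}\mathcal E_h-E_0(v)\,.
\end{multline}
This gives the weak convergence in
$W^{1,2}_{\rm loc}(\overline\Om\setminus\spt\mu)$.

Choose $f_1,f_2$ as in Lemma~\ref{test} with $(f_1+if_2)(z)=z/2$ for
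$|z|\leq3/2$. The corresponding functions $z_h^1,z_h^2$ are bounded in $BV(U)$.
The difference $u_h-4(z_h^1+iz_h^2)$ tends to $0$ in measure and is bounded in
$L^2$, so it tends to $0$ in $L^1$. A subsequence of $u_h$ thus converges in
$L^1$ to some $u\in BV(U;\Ss^1)$, and $u^m=v$. The chain rule for Cantor parts
\cite[Theorem 3.96]{AFP} gives $m|D^cu|=|D^cv|=0$. Hence $u\in\mathcal L_g$.
\end{proof}

\subsection{Proof of Theorem~\ref{full}(ii): The $\Gamma$-$\liminf$ inequality}
The limit $u$ is now given, so the conclusions of (i) hold for the whole
sequence. Theorem~\ref{GL}(c) with $r$ large gives
$\liminf_h\mathcal E_h\geq E_0(u^m)$.

Consider any subsequence along which $\nu_h$ converges weakly* to a measure
$\nu$, and $|\nabla v_h|$ converges weakly in $L^{3/2}(U)$ to a function $k$.
In Lemma~\ref{test} we have $z_h\to f(u)/2$ in $L^1$. Therefore
$\frac12|Df(u)|\leq\nu+\|\nabla f\|_\infty k\,dx$. Restricting to the Lebesgue
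null set $\hJ_u$ gives
\[
\tfrac12\big|f(u^+)-f(u^-)\big|\,\Hh\res\hJ_u\leq\nu\,.
\]
Let $f$ run through a countable, uniformly dense subset of $C^1_c(\C;[-1,1])$.
The supremum of the densities on the left is $1$, so
\begin{equation}\label{nu}
\Hh\res\hJ_u\leq\nu\,.
\end{equation}
This proves $\liminf_hS_h\geq\Hh(\hJ_u)$.

Assume now that $\mathcal E_h+S_h\to F_{0,g}(u)$. The two lower bounds force
$\mathcal E_h\to E_0(u^m)$ and $S_h\to\Hh(\hJ_u)$. Then \eqref{outer} and lower
semicontinuity give \eqref{strong}, together with the convergence of
$\|\nabla v_h\|_{L^2(\Om\setminus B_r(\mu))}$. So $v_h\to u^m$ strongly in
$W^{1,2}_{\rm loc}(\overline\Om\setminus\spt\mu)$. For $p<q<2$, the $W^{1,q}$
bound makes $\int_{B_r(\mu)}|\nabla v_h|^p$ uniformly small as $r\to0$. Strong
convergence in $W^{1,p}(\Om)$ follows.

Finally, $\nu$ has mass at most $\lim_hS_h=\Hh(\hJ_u)$, so \eqref{nu} is an
equality. Thus $\nu_h$ converges weakly* to $\Hh\res\hJ_u$, which gives the
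last assertion. \qed

\subsection{Proof of Theorem~\ref{full}(iii): Construction of recovery
sequences}\label{sec:sup}
We need two lemmas. The first provides an almost optimal core that has a root.

\begin{lemma}\label{profile}
For every $\delta>0$ there are $R>0$ and a Lipschitz map
$w:\overline{B_R}\to\C$, equal to $x/|x|$ on $\partial B_R$, such that
\[
G_1(w,B_R)\leq\frac\pi{m^2}\log R+\bgamma_m+\delta\,.
\]
Moreover, $w$ has a root $q\in SBV^2(B_R)$ that is locally Lipschitz outside a
compact set $\Sigma\subset\overline{B_R}$ contained in finitely many smooth
arcs.
\end{lemma}

\begin{proof}
Choose $R$ and a competitor $w_0\in C^\infty(\R^2;\C)$ satisfying the
inequality with $\delta/2$. The maps
\[
w:=\frac{(|w_0|-\kappa)_+}{1-\kappa}\,\frac{w_0}{|w_0|}
\]
have the same boundary values and tend to $w_0$ in $W^{1,2}(B_R)$ as
$\kappa\to0$. Fix a small $\kappa$ and a regular value $e^{i\alpha}$ of
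$w_0/|w_0|$ on $\{w_0\neq0\}$. Put
\[
\Sigma:=\overline{B_R}\cap\{|w_0|\geq\kappa,\ w_0/|w_0|=e^{i\alpha}\}\,,\qquad
q:=|w|e^{i\vartheta/m}\,,
\]
where $\vartheta\in[\alpha,\alpha+2\pi)$ is the argument of $w_0$. Then $q$ is
bounded, and it is locally Lipschitz with bounded gradient outside the compact
set $\Sigma$, which has finite length. Hence $q\in SBV^2(B_R)$.
\end{proof}

The second lemma is the majority rule.

\begin{lemma}\label{vote}
Let $\mu\in\mathcal A_d$, and let $v:\R^2\setminus\spt\mu\to\Ss^1$ be locally
Lipschitz. Let $u\in BV_{\rm loc}(\R^2)$ be a root of $v$ with
$\Hh(J_u)<\infty$, continuous outside a compact set $K_0\supset\spt\mu$. For
every $s>0$ there are a compact set $N_s\supset\spt\mu$ and a continuous root
$\zeta_s$ of $v$ on $\R^2\setminus N_s$ such that:
\begin{enumerate}
\item[(a)] if $\dist(x,K_0)>s$, then $x\notin N_s$ and $\zeta_s(x)=u(x)$;
\item[(b)] for a.e.\ $x$, we have $x\notin N_s$ and $\zeta_s(x)=u(x)$ for all
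small $s$;
\item[(c)] for every $t>0$,
$\displaystyle\limsup_{s\to0}s^{-1}|B_{ts}(N_s)|\leq2(t+1)\Hh(J_u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\dist(x,\spt\mu)>s$, then $v$ has exactly $m$ continuous roots $\zeta$ on a
disc slightly larger than $B_s(x)$. The sets $A_\zeta:=\{u=\zeta\}\cap B_s(x)$
partition $B_s(x)$. If one of them has area greater than $\pi s^2/2$, put
$\zeta_s(x):=\zeta(x)$ for that root. Let $N_s$ be the set of all other points
of $\R^2$. A strict majority persists when $x$ moves slightly. Hence $N_s$ is
closed, and $\zeta_s$ agrees locally with a continuous root. Property (a) is
immediate, and (b) is Lebesgue's density theorem.

The $BV$ map $u\overline\zeta$ takes finitely many values and jumps exactly
where $u$ does. So $A_\zeta$ has perimeter at most $\Hh(J_u\cap B_s(x))$ in
$B_s(x)$. If there is no majority, the largest $A_\zeta$ and its complement in
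$B_s(x)$ both have area at least $\pi s^2/m$. The relative isoperimetric
inequality then gives a constant $c=c(m)>0$ such that
\begin{equation}\label{dens}
\Hh(J_u\cap B_s(x))\geq cs\qquad\text{if }x\in N_s\text{ and }\dist(x,\spt\mu)>s\,.
\end{equation}

Fix $\delta>0$. The set $J_u$ is countably rectifiable
\cite[Theorem 3.78]{AFP}. So there is a finite union $K$ of compact $C^1$ arcs,
of total length at most $\Hh(J_u)+\delta$, with
$\Hh(J_u\setminus K)\leq\delta$. Among the points of $N_s$ at distance greater
than $s$ from $K\cup\spt\mu$, choose a maximal $2s$-separated family $\{y_i\}$.
The discs $B_s(y_i)$ are disjoint and miss $K$. By \eqref{dens}, there are at
most $\delta/(cs)$ of them. By maximality,
\[
B_{ts}(N_s)\subset B_{(t+1)s}(K\cup\spt\mu)\cup\bigcup_iB_{(t+2)s}(y_i)\,.
\]
The $r$-neighborhood of an arc of length $l$ has area at most $2rl+\pi r^2$.
Therefore
\[
\limsup_{s\to0}\frac{|B_{ts}(N_s)|}s
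\leq2(t+1)\big(\Hh(J_u)+\delta\big)+\frac{\pi(t+2)^2}c\,\delta\,.
\]
The left side does not depend on $\delta$, and (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{full}(iii)]
By (ii) and a diagonal argument, it suffices to obtain
$\limsup_h(\mathcal E_h+S_h)\leq F_{0,g}(u)$ up to an arbitrarily small error.
For the same reason we may replace $u$ by a map that is close in $L^1$ and has
at most slightly larger energy. Write $v:=u^m=e^{i\vhi}v_\mu$.

\smallskip
\noindent\emph{Step 1: two reductions.}
First, we may assume that $\vhi\in C^\infty_c(\Om)$ and that
\[
v=\xi_k^m\frac{x-x_k}{|x-x_k|}\quad\text{near }x_k\,,\qquad\xi_k\in\Ss^1\,.
\]
Indeed, for $\vhi'\in W^{1,2}_0(\Om)$, the map $ue^{i(\vhi'-\vhi)/m}$ is a root
of $e^{i\vhi'}v_\mu$ with the same set $\hJ_u$. So $\vhi$ may be replaced by a
nearby function in $C^\infty_c(\Om)$. Then
$v=e^{i\Theta_k}\frac{x-x_k}{|x-x_k|}$ near $x_k$, with $\Theta_k$ smooth. Now
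subtract from $\vhi$ the functions
$\chi(\frac{x-x_k}\sigma)(\Theta_k-\Theta_k(x_k))$, where $\chi$ is a cutoff
equal to $1$ near $0$. Their $W^{1,2}$ norms are $O(\sigma)$.

Second, we may assume that the extension of $u$ is continuous outside a compact
subset of $\Om$. Let $Y\in C^\infty_c(\R^2\setminus\spt\mu;\R^2)$ be the outer
normal on $\partial\Om$, and put $\Phi:=\mathrm{id}+\sigma Y$. For small
$\sigma>0$, this is a diffeomorphism with
$\Phi^{-1}(\overline\Om)\subset\Om$, and the Lipschitz function $v/(v\circ\Phi)$
is uniformly close to $1$. Using the principal branch, set
\[
u_\sigma:=(u\circ\Phi)\Big(\frac v{v\circ\Phi}\Big)^{1/m}\,.
\]
This is a root of $v$. It is continuous outside $\Phi^{-1}(\overline\Om)$ and
equals $g$ outside $\Om$. Its jump set $\Phi^{-1}(\hJ_u)$ has length at most
$(1+C\sigma)\Hh(\hJ_u)$, and $u_\sigma\to u$ in $L^1$ as $\sigma\to0$. From now
on, $\hJ_u=J_u$.

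\smallskip
\noindent\emph{Step 2: the sharp case.}
Fix $\delta>0$, and take $R,w,q,\Sigma$ from Lemma~\ref{profile}. For large $h$,
set
\[
u_h:=\begin{cases}
\xi_k\,q\big(\frac{x-x_k}{\eh}\big)&\text{in }B_{R\eh}(x_k)\,,\quad k=1,\dots,n\,,\\
u&\text{elsewhere}\,.
\end{cases}
\]
Then $v_h=\p(u_h)$ is Lipschitz in $\overline\Om$, $u_h\in\mathcal G_g$, and
$u_h\to u$ in $L^1$. By scaling and \eqref{ren},
\begin{align*}
\mathcal E_h&=\frac1{2m^2}\int_{\Om\setminus B_{R\eh}(\mu)}|\nabla v|^2\,dx
+nG_1(w,B_R)-\frac{\pi n}{m^2}|\log\eh|\\
&\leq E_0(v)+n\delta+o(1)\,.
\end{align*}
Moreover $\hJ_{u_h}\subset J_u\cup\Sigma_h$, where
$\Sigma_h:=\spt\mu+\eh(\partial B_R\cup\Sigma)$ has length $O(\eh)$. This
settles the sharp case.

\smallskip
\noindent\emph{Step 3: the diffuse case.}
We keep $v_h$, and hence $\mathcal E_h$, and only change its root. Fix a large
$\lambda$, and apply Lemma~\ref{vote} to $u$ with $s=s_h:=\eta_h/\lambda$. Let
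\[
\widetilde u_h:=\begin{cases}
\zeta_{s_h}&\text{in }\Om\setminus\big(N_{s_h}\cup B_{R\eh}(\mu)\big)\,,\\
u_h&\text{elsewhere}\,.
\end{cases}
\]
Then $\p(\widetilde u_h)=v_h$. By Lemma~\ref{vote}(b) and dominated
convergence, $\widetilde u_h\to u$ in $L^1$. Put
\[
Z_h:=N_{s_h}\cup\Sigma_h\,,\qquad d_h:=\frac{\dist(\cdot,Z_h)}{\eta_h}\,,\qquad
\psi_h:=\min\Big\{1,\frac{1-e^{-d_h}}{1-e^{-\lambda}}\Big\}\,.
\]
Outside the compact set $Z_h$, the bounded map $\widetilde u_h$ is locally
Lipschitz, with $|\nabla\widetilde u_h|\leq\|\nabla v_h\|_\infty$. The function
$\psi_h$ is Lipschitz and vanishes on $Z_h$. So $\psi_h\widetilde u_h$ is
Lipschitz. By Lemma~\ref{vote}(a), for large $h$ we have $\psi_h=1$ and
$\widetilde u_h=u=g$ on $\partial\Om$. Hence
$(\widetilde u_h,\psi_h)\in\mathcal H_g$.

For fixed $t>0$ we have
$|B_{t\eta_h}(\Sigma_h)|=O(\eh\eta_h+\eta_h^2)=o(\eta_h)$, whatever the ratio
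$\eh/\eta_h$. Lemma~\ref{vote}(c), with $\lambda t$ in place of $t$, therefore
gives
\begin{equation}\label{tube}
\limsup_{h\to\infty}\frac{|\{d_h<t\}|}{\eta_h}
\leq2\Big(t+\frac1\lambda\Big)\Hh(J_u)\,.
\end{equation}
Let $c_\lambda:=(1-e^{-\lambda})^{-1}$. Both $\eta_h|\nabla\psi_h|$ and
$1-\psi_h$ are bounded a.e.\ by $c_\lambda e^{-d_h}\chi_{\{d_h<\lambda\}}$.
Thus
\[
I_{\eta_h}(\psi_h)\leq\frac{c_\lambda^2}{\eta_h}\int_{\{d_h<\lambda\}}e^{-2d_h}\,dx
=c_\lambda^2\int_0^\infty2e^{-2t}\,
\frac{|\{d_h<\min(t,\lambda)\}|}{\eta_h}\,dt\,.
\]
By \eqref{tube} with $t=\lambda$, the last integrand is at most $Ce^{-2t}$ for
large $h$. The reverse Fatou lemma and \eqref{tube} now yield
\[
\limsup_{h\to\infty}I_{\eta_h}(\psi_h)
\leq c_\lambda^2\Big(1+\frac2\lambda\Big)\Hh(J_u)\,.
\]
In particular $\psi_h\to1$ in $L^1$. Since $\delta$ is arbitrarily small and
$\lambda$ is arbitrarily large, this proves (iii) in the diffuse case.
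\end{proof}

\begin{thebibliography}{BCDP18}

\bibitem[AFP00]{AFP}
L.~Ambrosio, N.~Fusco, and D.~Pallara.
\emph{Functions of bounded variation and free discontinuity problems}.
Oxford University Press, 2000.

\bibitem[Amb90]{Amb}
L.~Ambrosio.
Metric space valued functions of bounded variation.
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 17:439--478, 1990.

\bibitem[AP14]{AP}
R.~Alicandro and M.~Ponsiglione.
Ginzburg-Landau functionals and renormalized energy: a revised
$\Gamma$-convergence approach.
\emph{J. Funct. Anal.}, 266:4890--4907, 2014.

\bibitem[AT90]{AT}
L.~Ambrosio and V.~M. Tortorelli.
Approximation of functionals depending on jumps by elliptic functionals via
$\Gamma$-convergence.
\emph{Comm. Pure Appl. Math.}, 43:999--1036, 1990.

\bibitem[BBH94]{BBH}
F.~Bethuel, H.~Brezis, and F.~H\'elein.
\emph{Ginzburg-Landau vortices}. Birkh\"auser, 1994.

\bibitem[BC22]{BC}
R.~Badal and M.~Cicalese.
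Renormalized energy between fractional vortices with topologically induced free
discontinuities on 2-dimensional Riemannian manifolds. arXiv:2204.01840.

\bibitem[BCDP16]{BCDP}
R.~Badal, M.~Cicalese, L.~De~Luca, and M.~Ponsiglione.
$\Gamma$-convergence analysis of a generalized $XY$ model: fractional vortices
and string defects. arXiv:1612.03128.

\bibitem[BCS07]{BCS}
A.~Braides, A.~Chambolle, and M.~Solci.
A relaxation result for energies defined on pairs set-function and applications.
\emph{ESAIM Control Optim. Calc. Var.}, 13:717--734, 2007.

\bibitem[BMS25]{BMS}
G.~Bellettini, R.~Marziani, and R.~Scala.
On jump minimizing liftings for $\mathbb S^1$-valued maps and connections with
Ambrosio-Tortorelli-type $\Gamma$-limits. arXiv:2505.08731.

\bibitem[Cha04]{Cha}
A.~Chambolle.
An approximation result for special functions with bounded deformation.
\emph{J. Math. Pures Appl.}, 83:929--954, 2004.

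\bibitem[CJ99]{CJ}
J.~E. Colliander and R.~L. Jerrard.
Ginzburg-Landau vortices: weak stability and Schr\"odinger equation dynamics.
\emph{J. Anal. Math.}, 77:129--205, 1999.

\bibitem[FL86]{FL}
C.~Fefferman and R.~de~la Llave.
Relativistic stability of matter. I.
\emph{Rev. Mat. Iberoamericana}, 2:119--213, 1986.

\bibitem[GMM17]{GMM}
M.~Goldman, B.~Merlet, and V.~Millot.
A Ginzburg-Landau model with topologically induced free discontinuities.
arXiv:1711.08668.

\bibitem[Jer99]{Jer}
R.~L. Jerrard.
Lower bounds for generalized Ginzburg-Landau functionals.
\emph{SIAM J. Math. Anal.}, 30:721--746, 1999.

\bibitem[Luc88]{Luc}
S.~Luckhaus.
Partial H\"older continuity for minima of certain energies among maps into a
Riemannian manifold.
\emph{Indiana Univ. Math. J.}, 37:349--367, 1988.

\bibitem[LX99]{LX}
F.-H. Lin and J.~X. Xin.
On the incompressible fluid limit and the vortex motion law of the nonlinear
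Schr\"odinger equation.
\emph{Comm. Math. Phys.}, 200:249--274, 1999.

\bibitem[San98]{San}
E.~Sandier.
Lower bounds for the energy of unit vector fields and applications.
\emph{J. Funct. Anal.}, 152:379--403, 1998.

\bibitem[ST07]{ST}
S.~Serfaty and I.~Tice.
Lorentz space estimates for the Ginzburg-Landau energy. arXiv:0705.1094.

\end{thebibliography}

\end{document}
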